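# The Multi-Structural Game Is NEXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immerman introduced what is now called the *multi-structural game* to measure the *number of quantifiers* that a first-order sentence needs to separate two sets of structures. Fagin, Immerman, Kolaitis, Lenchner, and Sengupta showed that deciding its winner is PSPACE-hard and in NEXPTIME, and conjectured that it is NEXPTIME-complete. We prove this conjecture. Our starting point is the *hyperteam semantics* of Bellier, Benerecetti, Della Monica, and Mogavero. In its terms, a separating sentence amounts to a team of the verifier in one structure and a team of the falsifier in the other that share no atomic type. Spoiler is thus a coalition of two players, each blind to the other's structure. We construct digraphs on which this coalition cannot spare a single move to communicate. The resulting lower bound holds (i) for a single pair of loop-free digraphs, (ii) when the number of rounds is promised to be the least quantifier rank of a separating sentence, and (iii) whether or not the quantifier prefix is prescribed. In particular, the problem is unconditionally outside NP.

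## 1. Introduction

*Model-comparison games* turn questions about the resources of a logic into questions about two players, Spoiler and Duplicator. The best known is the *Ehrenfeucht–Fraïssé game* (Fraïssé, 1954; Ehrenfeucht, 1961), whose rounds count the *quantifier rank* of a sentence. Rank only records how deeply quantifiers are nested. To count all of them, Immerman (1981) proposed a game played on two sets of structures, in which Duplicator may copy a structure and answer differently on each copy. It was rediscovered by Fagin, Lenchner, Regan, and Vyas (2025), who named it the *multi-structural game*, and has since been studied by Carmosino et al. (2024a,b) and Hella and Luosto (2024), among others.

Each such game comes with the problem of deciding who wins a given instance. This problem is PSPACE-complete for the Ehrenfeucht–Fraïssé game (Pezzoli, 1998) and EXPTIME-complete for the existential pebble game (Kolaitis and Panttaja, 2003). For the multi-structural game, Fagin, Immerman, Kolaitis, Lenchner, and Sengupta (2025) proved membership in NEXPTIME and PSPACE-hardness, the latter already on digraphs. They observed that their technique does not readily go further, and conjectured NEXPTIME-hardness. To our knowledge, theirs are the best bounds so far.

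A familiar source of NEXPTIME-hardness is *imperfect information*. Cooperating players who cannot see each other's moves can be made to certify an exponentially large object, as in the team games of Peterson and Reif (1979) and the two-prover protocols of Babai, Fortnow, and Lund (1991). In logic, the same phenomenon appears in branching quantifiers (Henkin, 1961) and in Independence-Friendly Logic (Hintikka and Sandu, 1989), which Hodges (1997) interpreted over sets of assignments, or *teams*. Bellier et al. (2023) lifted this semantics to *hyperteams*, that is, sets of teams. A hyperteam records the choices of both the verifier, Eloise, and the falsifier, Abelard, and a *dualisation* exchanges their roles. Restricting the variables on which each choice may depend then gives first-order quantifiers second-order power.

The multi-structural game has no visible restriction of this kind, but its hyperteams reveal one. To separate a structure $A$ from a structure $B$, Spoiler must provide a strategy for Eloise in $A$ and one for Abelard in $B$. Each strategy sees only its own structure, and every play of the first is compared with every play of the second. The obstacle to using this blindness is that nobody imposes a protocol on the two players. Spoiler picks the quantifier prefix and may select any element at any time. He may also spend moves on passing information from one structure to the other, for instance by repeating earlier elements.

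In this work we overcome this obstacle and prove the conjecture. We design digraphs in which the only difference available to Spoiler takes all the remaining rounds to expose. As long as the two sides have written the same labels, a move outside the intended protocol loses. Crucially, discipline is needed only in these *diagonal* plays. Every question we want to ask one of the players already occurs in some diagonal play, and that player cannot tell whether the other was asked the same question. Comparing the left half of one diagonal play with the right half of another then verifies an exponential tiling.

Three ingredients have precedents. Setting a counting threat against the number of remaining rounds goes back to the gadgets of Pezzoli (1998), adapted by Fagin, Immerman, et al. (2025). Carrying out several threats under one prefix is a form of the *parallel play* of Carmosino et al. (2024b). Checking a tiling with two isolated players is standard. The new parts are the digraphs, the diagonal argument, and the comparison across plays.

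## 2. Separation and Hyperteams

Signatures are finite and relational, structures are finite and non-empty, and formulae use the connectives $\neg,\wedge,\vee$. The *type* $\mathrm{tp}(\bar a)$ of a tuple $\bar a=(a_1,\dots,a_i)$ is the set of atomic formulae in $z_1,\dots,z_i$, equalities included, that it satisfies.

### 2.1. Quantifier Number

A sentence *separates* $A$ from $B$ if it is true in $A$ and false in $B$. We write $\mathrm{qn}(A,B)$ for the least number of quantifiers, and $\mathrm{qr}(A,B)$ for the least quantifier rank, of such a sentence. Clearly $\mathrm{qr}\le\mathrm{qn}$.

A *position* is a pair $(\bar a,\bar b)$ of tuples of equal length from $A$ and $B$. In a round of the Ehrenfeucht–Fraïssé game, Spoiler extends one tuple by an element and Duplicator extends the other. Duplicator wins if the final tuples have the same type. We call a position *$m$-safe* if Duplicator has a winning strategy for $m$ further rounds. By the Ehrenfeucht–Fraïssé theorem, $\mathrm{qr}(A,B)>m$ iff the empty position is $m$-safe.

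The multi-structural game is played on two sets $\mathcal A$ and $\mathcal B$ of structures. In each round, Spoiler chooses a side and selects an element in every structure on that side. Duplicator makes as many copies as desired of the structures on the other side and selects an element in each. Duplicator wins if, at the end, some tuple on the left has the same type as some tuple on the right.

**Definition 1 (Winner Problem).** For a fixed signature, WINMS asks, given finite sets $\mathcal A,\mathcal B$ of structures and a number $r$ in unary, whether Spoiler wins the $r$-round multi-structural game on $(\mathcal A,\mathcal B)$.

We use two known results. First, Spoiler wins iff some sentence with at most $r$ quantifiers is true throughout $\mathcal A$ and false throughout $\mathcal B$ (Immerman, 1981; Fagin, Lenchner, et al., 2025). Second, WINMS is in NEXPTIME for every fixed signature (Fagin, Immerman, et al., 2025).

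A prefix $\wp=Q_1z_1\cdots Q_rz_r$ *separates* $A$ from $B$ if $\wp\theta$ does so for some quantifier-free $\theta$. Prenexing adds no quantifiers, and vacuous quantifiers are harmless. Hence $\mathrm{qn}(A,B)\le r$ iff some prefix of length exactly $r$ separates $A$ from $B$.

### 2.2. Hyperteams of Types

Fix $\wp$ and a structure $C$. A *strategy* $\sigma$ for Eloise consists of a function $\sigma_j\colon C^{j-1}\to C$ for each $j$ with $Q_j=\exists$. Its *team* $X_\sigma$ is the set of all $\bar c\in C^r$ with $c_j=\sigma_j(c_1,\dots,c_{j-1})$ for every such $j$. A strategy $\tau$ for Abelard and its team $Y_\tau$ are defined in the same way from the universal quantifiers. Passing to types gives two hyperteams:

$$\mathfrak X(C)=\{\mathrm{tp}(X_\sigma)\mid\sigma\text{ a strategy for Eloise in }C\},$$
$$\mathfrak Y(C)=\{\mathrm{tp}(Y_\tau)\mid\tau\text{ a strategy for Abelard in }C\}.$$

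A set of types includes a team of $\mathfrak X(C)$ iff it meets every team of $\mathfrak Y(C)$. This is the property that relates a hyperteam to its dual in Bellier et al. (2023). We also borrow their *refinement* preorder: $\mathfrak X\sqsubseteq\mathfrak X'$ means that every team of $\mathfrak X$ includes some team of $\mathfrak X'$.

The next lemma recasts the known characterisation of the game in this language. Its proof, like all the others, is given in the appendix.

**Lemma 1 (Hyperteam Separation).** *The following are equivalent:*

a) *$\wp$ separates $A$ from $B$;*

b) *$\mathfrak X(A)\not\sqsubseteq\mathfrak X(B)$;*

c) *there are a strategy $\sigma$ for Eloise in $A$ and a strategy $\tau$ for Abelard in $B$ with $\mathrm{tp}(X_\sigma)\cap\mathrm{tp}(Y_\tau)=\emptyset$.*

We call $(\sigma,\tau)$ as in (c) a *separating pair*. Item (c) exhibits the hidden dependence restrictions: the choice of $a_j$ may depend only on $a_1,\dots,a_{j-1}$, and that of $b_j$ only on $b_1,\dots,b_{j-1}$.

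**Example 1.** Let $A$ and $B$ be linear orders with three and two elements, a pair considered by Fagin, Lenchner, et al. (2025). Spoiler wins two rounds of the Ehrenfeucht–Fraïssé game by starting with the middle element of $A$. For $\wp=\exists z_1\forall z_2$, however,

$$\mathfrak X(A)=\{\{=,<\},\{=,<,>\},\{=,>\}\},\qquad \mathfrak X(B)=\{\{=,<\},\{=,>\}\}.$$

Thus $\mathfrak X(A)\sqsubseteq\mathfrak X(B)$, and $\wp$ does not separate $A$ from $B$.

A position of length $i\le r$ is *consistent* with $(\sigma,\tau)$ if its left tuple follows $\sigma$ at all existential indices $j\le i$ and its right tuple follows $\tau$ at all universal ones. The following observation lets us constrain a separating pair through ordinary Ehrenfeucht–Fraïssé arguments.

**Lemma 2 (Type Collision).** *No position of length $i$ that is consistent with a separating pair is $(r-i)$-safe.*

## 3. Protocol Digraphs

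We now show how to compile a layered transition system into a digraph on which Spoiler has to follow the transitions.

### 3.1. Construction

**Definition 2 (Protocol).** A *protocol* consists of:

1. an odd number $r\ge3$ of *layers*;
2. a finite set $Z$ of *states*, with a distinguished *spare state* $\omega$;
3. *label* sets $D_1=\dots=D_{r-1}=\{0,1\}$ and a finite set $D_r$ of *tests*, which are functions $t\colon\{1,\dots,r-2\}\times\{0,1\}\to\{0,1\}$;
4. *transition* relations $\delta_j\subseteq Z\times D_j\times Z$, for $1\le j\le r$, that contain every triple $(\omega,d,q)$ and no triple $(p,d,\omega)$ with $p\ne\omega$.

The digraph is built over a highly symmetric *skeleton* that contains all conceivable transitions. The actual transitions are recorded only in the number of copies of each node.

**Construction 1 (Protocol Digraph).** Given a protocol and a *start state* $s\ne\omega$, the digraph $G_s$ is defined as follows.

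1. The *nodes* are all tuples $(j,p,d,q,\mu)$ with *layer* $1\le j\le r$, *source* $p\in Z$, *label* $d\in D_j$, *target* $q\in Z$, and *mark* $\mu\in\{0,1\}$.
2. The *skeleton* is the digraph on the nodes with two kinds of arcs:
   - from a node $v$ on layer $j<r$ to every node on layer $j+1$ whose source is the target of $v$;
   - from a node on layer $r$ with label $t$ to every node on a layer $j\le r-2$ whose label $d$ satisfies $t(j,d)=1$.
3. A node $(j,p,d,q,\mu)$ is *legal* if $\mu=1$, $(p,d,q)\in\delta_j$, and, in case $j=1$, also $p=s$.
4. A node $v$ on layer $j$ is *heavy* if it is legal and $j$ is odd, or illegal and $j$ is even. Otherwise it is *light*. Its *weight* $w_s(v)$ is $r-j+1$ if it is heavy and $r-j$ if it is light.
5. $G_s$ has a *cluster* of $w_s(v)$ vertices for each node $v$. Distinct vertices of one cluster, called *twins*, are joined by arcs in both directions. Between different clusters there is an arc exactly when the skeleton has one between their nodes.

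A vertex inherits the attributes of its node. The illegal nodes on layer $r$ have empty clusters, and all other clusters are non-empty. The skeleton does not depend on $s$, and neither do the weights on layers $j\ge2$.

The skeleton has no loops and no opposite arcs. So $G_s$ is loop-free, and two vertices are twins iff they are joined in both directions. We write $u\Rightarrow u'$ if there is an arc from $u$ to $u'$ but not back. For $u$ on a layer $j<r$, this holds iff $u'$ is on layer $j+1$ and its source is the target of $u$.

A *run* of $G_s$ is a tuple of legal vertices, the $j$-th on layer $j$, in which each source equals the preceding target. Its *states* are $s$ followed by its targets; none of them is $\omega$. A *continuation* of a run is a vertex that extends it to a run.

**Example 2.** Suppose that in round $j<r$ one tuple receives a heavy vertex of layer $j$ and the other a light one. Spoiler can exhibit $r-j$ twins of the first, while the second has only $r-j-1$. He therefore wins, but this count uses every round up to the $r$-th. Had he entered the two clusters one round later, he would be one move short.

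### 3.2. Fundamentals

Duplicator can follow any automorphism of the skeleton, provided Spoiler has no time to count the clusters whose sizes it changes.

**Lemma 3 (Cluster Matching).** *Let $\pi$ be an automorphism of the skeleton and $(\bar a,\bar b)$ a position of $G_s$ and $G_{s'}$. Assume that $\pi$ maps the node of each $a_l$ to the node of $b_l$, and that $a_l=a_k$ iff $b_l=b_k$. Let $\kappa(v)$ be the number of entries of $\bar a$ in the cluster of $v$. If, for every node $v$, the weights $w_s(v)$ and $w_{s'}(\pi(v))$ are equal or both at least $\kappa(v)+m$, then the position is $m$-safe.*

After two runs with the same labels, Spoiler therefore has to play a continuation, and he must keep the two runs in different states. The mark and the spare state supply Duplicator's replies when he does not play a continuation.

**Lemma 4 (Deviation & Merging).** *Let $\bar a$ and $\bar b$ be runs of $G_s$ and $G_{s'}$ of length $j-1<r$ with the same sequence of labels.*

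1. *If one run is extended by a vertex that is not a continuation, then the other can be extended so that the resulting position is $(r-j)$-safe.*
2. *If both are extended by continuations with the same label and the same target, then the resulting position is $(r-j)$-safe.*

Nothing is claimed for runs with different labels. Those are the positions at which the reduction will perform its checks.

## 4. Reduction

### 4.1. Pattern Avoidance

We reduce from a two-player form of tiling. One player answers a question $x$, the other answers a question $y$, and some combinations are forbidden.

**Definition 3 (Pattern Avoidance).** An instance consists of $N,K\ge1$ in unary and a list of *patterns* $P=(\rho_1,\dots,\rho_N,e^P,f^P)$. Each $\rho_i$ is a partial function from $\{0,1\}$ to $\{0,1\}$, and $e^P,f^P\in\{0,1\}^K$.

A quadruple $(x,y,e,f)$, with $x,y\in\{0,1\}^N$, *matches* $P$ if $e=e^P$, $f=f^P$, and, for all $i$, the value $\rho_i(y_i)$ is defined and equal to $x_i$.

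A *solution* is a pair of functions $g,h\colon\{0,1\}^N\to\{0,1\}^K$ such that $(x,y,g(x),h(y))$ matches no listed pattern, for all $x$ and $y$. The instance is *locally solvable* if, for all $x$ and $y$, there are $e,f\in\{0,1\}^K$ such that $(x,y,e,f)$ matches no listed pattern.

**Lemma 5 (Pattern Hardness).** *Deciding whether a locally solvable instance has a solution is NEXPTIME-hard.*

### 4.2. Pattern Protocol

The protocol has a left part, in which $x$ and its answer are written, and a right part, in which $y$ and its answer are written. Additional *crossing* transitions lead from each part into the other. They let Duplicator merge the two runs whenever Spoiler moves on the wrong side.

**Construction 2 (Pattern Protocol).** Given an instance, let $r=2(N+K)+5$. Besides $\omega$, there are *left states* $L,L_0,L_1$ and *right states* $R,R_0,R_1$.

The tests are $t_\circ$ and one test $t_P$ for each pattern $P$. They vanish on the layers $1$, $2$, and $r-2$. On the remaining layers of their domain, with $1\le i\le N$ and $1\le k\le K$, they are as follows.

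| layer $j$ | $t_\circ(j,d)$ | $t_P(j,d)$ |
|---|---|---|
| $2i+1$ | $d$ | $\rho_i(d)$ if defined, else $0$ |
| $2i+2$ | $0$ | $0$ if $\rho_i(d)$ is defined, else $1$ |
| $2(N+k)+1$ | $d$ | $e^P_k$ |
| $2(N+k)+2$ | $0$ | $0$ if $d=f^P_k$, else $1$ |

Besides those leaving $\omega$, there are three kinds of transitions. In the first two, $c$ and $d$ range over $\{0,1\}$.

1. *Left transitions:*
   - $(L,d,L)$ and $(L_d,d,L)$ on odd layers $j<r$;
   - $(L,d,L_c)$ on even layers $j\le2N$, and $(L,d,L)$ on even layers $j>2N$;
   - $(L,t_\circ,L)$ on layer $r$.
2. *Right transitions:*
   - $(R,d,R_d)$ on odd layers $3\le j\le2N+1$, and $(R,d,R)$ on the other odd layers $j<r$;
   - $(R,d,R)$ and $(R_d,d,R)$ on even layers;
   - $(R,t_P,R)$ on layer $r$, for every pattern $P$.
3. *Crossing transitions:*
   - on an odd layer, including $r$, all $(p,d,q)$ such that $p$ is a left state and $(R,d,q)$ is a right transition of that layer;
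   - on an even layer, all $(p,d,q)$ such that $p$ is a right state and $(L,d,q)$ is a left transition of that layer.

Finally, set $A=G_L$ and $B=G_R$.

Each layer below $r$ has $196$ nodes, and layer $r$ has $98|D_r|$. So $A$ and $B$ can be computed in polynomial time.

A *left run* is a run of $A$ that uses only left transitions, and a *right run* is a run of $B$ that uses only right transitions. We refer to the following two facts, which are immediate from the construction, as $(\ast)$.

- A left run of odd length less than $r$ ends in $L$, and all its continuations give left runs. Both labels are available.
- A right run of even length ends in $R$, and all its continuations give right runs. Both labels are available if the next layer is below $r$.

Consider runs of length at least $r-1$. A left run *carries* $(x,e)$, where $x_i$ is its label on layer $2i+1$ and $e_k$ is its label on layer $2(N+k)+1$. The bit $x_i$ is dictated by the state $L_{x_i}$ entered on layer $2i$, while $e_k$ can be chosen freely.

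A right run *carries* $(y,f)$, where $y_i$ is its label on layer $2i+1$ and $f_k$ is its label on layer $2(N+k)+2$. The state $R_{y_i}$ forces $y_i$ to be repeated on layer $2i+2$, while $f_k$ can be chosen freely.

The labels on the layers below $r$ have no effect on the type of a run until its last vertex is selected. That vertex then compares all of them at once.

**Lemma 6 (Pattern Reading).** *Let $\bar a$ be a left run of length $r$ carrying $(x,e)$. Let $\bar b$ be a right run of length $r$ carrying $(y,f)$, with last label $t_P$. Then $\mathrm{tp}(\bar a)=\mathrm{tp}(\bar b)$ iff $(x,y,e,f)$ matches $P$.*

### 4.3. Adequacy

The *alternating prefix* is $\exists z_1\forall z_2\exists z_3\cdots\exists z_r$. Under it, Eloise can write $g(x)$ in $A$ and Abelard can write $h(y)$ in $B$. If an opponent leaves the protocol, they turn to counting twins.

**Lemma 7 (Completeness).** *If the instance has a solution, then the alternating prefix separates $A$ from $B$.*

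For the converse, fix an arbitrary prefix of length $r$ and a separating pair $(\sigma,\tau)$ for it. A position is *diagonal* if it is consistent with $(\sigma,\tau)$ and consists of a left run and a right run with the same labels. Along diagonal positions, both the prefix and the strategies must obey the protocol.

**Lemma 8 (Diagonal Forcing).** *Let $(\bar a,\bar b)$ be a diagonal position of length $j-1<r$.*

1. *If $j$ is odd, then $Q_j=\exists$ and $\sigma_j(\bar a)$ extends $\bar a$ to a left run.*
2. *If $j$ is even, then $Q_j=\forall$ and $\tau_j(\bar b)$ extends $\bar b$ to a right run.*

Each question $x$ thus gives rise to a diagonal play, which determines one answer on each side. The two teams share no type at all, so the left run for $x$ may also be compared with the right run for any other question $y$.

**Lemma 9 (Soundness).** *If some prefix of length $r$ separates $A$ from $B$, then it is the alternating prefix and the instance has a solution.*

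In the Ehrenfeucht–Fraïssé game, by contrast, Spoiler sees both questions before he answers.

**Lemma 10 (Quantifier Rank).** *If the instance is locally solvable, then $\mathrm{qr}(A,B)=r$.*

## 5. Complexity

The lemmata of the previous section combine into the conjectured classification.

**Theorem 1 (Multi-Structural Game).** *For every relational signature with a symbol of arity at least two, WINMS is NEXPTIME-complete under polynomial-time many-one reductions. Over digraphs, it is already NEXPTIME-hard on the instances $(\{A\},\{B\},r)$ in which $A$ and $B$ are loop-free and $\mathrm{qr}(A,B)=r$.*

Knowing the optimal rank, or even the prefix, therefore does not make the problem easier.

**Corollary 1 (Related Problems).** *Over digraphs, WINMS is not in NP, and the following problems are NEXPTIME-complete:*

1. *given non-isomorphic $A$ and $B$, decide whether $\mathrm{qn}(A,B)=\mathrm{qr}(A,B)$;*
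2. *given $A$, $B$, and a prefix $\wp$, decide whether $\wp$ separates $A$ from $B$.*

The theorem also limits how concise a sentence with the fewest quantifiers can be.

**Corollary 2 (Optimal Sentences).** *Unless NEXPTIME = PSPACE, there is no polynomial $p$ such that all non-isomorphic digraphs $A,B$ are separated by a sentence with $\mathrm{qn}(A,B)$ quantifiers and length at most $p(|A|+|B|)$.*

The reduction uses the directions of the arcs to recognise twins and continuations, and it uses strict alternation to start a count on time. It does not settle the following questions.

**Open Problem 1 (Undirected Graphs).** Is WINMS NEXPTIME-hard on uncoloured undirected graphs?

**Open Problem 2 (Bounded Alternation).** Is separation by a given prefix NEXPTIME-hard when the number of quantifier alternations is bounded by a constant?

## 6. Discussion

We have shown that deciding the winner of the multi-structural game is NEXPTIME-complete, as conjectured by Fagin, Immerman, Kolaitis, Lenchner, and Sengupta. Hyperteams explain the distance from the PSPACE-complete Ehrenfeucht–Fraïssé game. Bounding the rank leaves Spoiler with a view of both structures. Bounding the number of quantifiers splits him into a verifier and a falsifier with separate views. On the digraphs of Construction 2, this is exactly the difference between answering each pair of questions and committing to two global functions.

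Our lower bound concerns the exact number of quantifiers. The cluster sizes are tuned to the last round, so the argument gives no information on approximating $\mathrm{qn}$ within a constant factor. A hardness result of that kind would seem to need a protocol that tolerates some communication between the two players.

## Appendix A. Proofs of Section 2

**Proof of Lemma 1.** Up to equivalence, a quantifier-free formula $\theta$ in $z_1,\dots,z_r$ is the same thing as a set $\Theta$ of types. By the usual game semantics of first-order logic, for every structure $C$:

- $C\models\wp\theta$ iff some team of $\mathfrak X(C)$ is included in $\Theta$;
- $C\not\models\wp\theta$ iff some team of $\mathfrak Y(C)$ is disjoint from $\Theta$.

Suppose $\wp\theta$ separates $A$ from $B$, and take $X\in\mathfrak X(A)$ with $X\subseteq\Theta$. No team of $\mathfrak X(B)$ is included in $\Theta$, hence none is included in $X$. This gives (b). Some team of $\mathfrak Y(B)$ is disjoint from $\Theta$, hence from $X$. This gives (c).

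Conversely, let $X\in\mathfrak X(A)$ be the team that witnesses (b) or (c), and take $\Theta=X$. Then $\wp\theta$ is true in $A$ and false in $B$. ∎

**Proof of Lemma 2.** Suppose such a position is $(r-i)$-safe. In each round $j>i$, let Spoiler play according to $\sigma$ in $A$ if $Q_j=\exists$, and according to $\tau$ in $B$ otherwise. Let Duplicator follow a winning strategy. The final tuples lie in $X_\sigma$ and $Y_\tau$ and have the same type, a contradiction. ∎

## Appendix B. Proofs of Section 3

**Proof of Lemma 3.** Duplicator always answers in the cluster that corresponds, under $\pi$ or $\pi^{-1}$, to the one Spoiler used. A previously selected vertex is answered by its partner, and a fresh vertex by a fresh vertex.

Corresponding clusters then always contain equally many selected vertices. If their weights are equal, a fresh reply exists whenever it is needed. Otherwise, fewer than $\kappa(v)+m$ vertices of the cluster have been selected before the reply, so a fresh reply exists again.

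The final tuples have the same equality pattern, and their nodes correspond under $\pi$. Arcs inside a cluster are determined by equality, and arcs between clusters by the skeleton. Hence the types agree. ∎

**Proof of Lemma 4.** We use two kinds of automorphisms of the skeleton. First, for any permutations $\gamma_0,\dots,\gamma_r$ of $Z$, the map

$$\pi(l,p,d,q,\mu)=(l,\gamma_{l-1}(p),d,\gamma_l(q),\mu)$$

is an automorphism. Indeed, it preserves layers, labels, and the equality of a target with a source on the next layer. Second, exchanging two nodes that differ only in their mark is an automorphism.

By symmetry, assume that $\bar a$ is extended by a vertex $u$, and let $v$ be its node. Let $p_0,\dots,p_{j-1}$ and $p'_0,\dots,p'_{j-1}$ be the states of $\bar a$ and $\bar b$. Choose the permutations so that

$$\gamma_l(p_l)=p'_l\quad(l<j),\qquad\gamma_l=\mathrm{id}\quad(l\ge j).$$

Since the two runs have the same labels, $\pi$ maps the node of $a_l$ to the node of $b_l$. We check the weight condition of Lemma 3 for $m=r-j$, with $\kappa$ computed for $\bar a u$.

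- The nodes of $\bar a$ and their images are legal and lie on the same layers, so their weights agree.
- The nodes on layers above $j$ are fixed by $\pi$, and their weights do not depend on the start state.
- Any other node different from $v$ lies on a layer $l\le j$ and has $\kappa=0$. Both weights are at least $r-l\ge m$.
- If $v$ lies on a layer $l<j$ and is not a node of $\bar a$, then $\kappa(v)=1$. Both weights are at least $r-l\ge m+1$.

It remains to treat the case in which $v$ lies on layer $j$. There it suffices to make $v$ and $\pi(v)$ both legal or both illegal.

For Item 2, $\pi(v)$ is exactly the node of the given continuation of $\bar b$. Both nodes are legal, and Lemma 3 applies.

For Item 1, suppose first that $v$ is illegal. If necessary, compose $\pi$ with an exchange of marks on layer $j$ so that $\pi(v)$ has mark $0$. Then $\pi(v)$ is illegal, and the checks above are unaffected.

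Suppose instead that $v=(j,p,d,q,1)$ is legal. As $u$ is not a continuation, we have $j\ge2$ and $p\ne p_{j-1}$. Since $p'_{j-1}\ne\omega$, we can choose $\gamma_{j-1}$ so that also $\gamma_{j-1}(p)=\omega$. Then $\pi(v)=(j,\omega,d,q,1)$ is legal.

Finally, we specify the reply in Item 1. If $u=a_l$ for some $l$, reply with $b_l$. Otherwise reply with a fresh vertex in the cluster of $\pi(v)$. One exists, because either the two weights agree or that cluster is non-empty and contains no selected vertex. Lemma 3 now applies. ∎

## Appendix C. Proofs of Section 4

**Proof of Lemma 5.** We reduce from exponential torus tiling, which is NEXPTIME-complete (Börger, Grädel, and Gurevich, 1997, Section 6.1). The input consists of a finite set $T$ of tiles, relations $H,V\subseteq T^2$, a number $n\ge1$ in unary, and tiles $c_0,\dots,c_{m-1}$ with $m\le2^n$. The question is whether some map $\chi\colon(\mathbb Z/2^n\mathbb Z)^2\to T$ satisfies $\chi(i,0)=c_i$ for $i<m$ and, for all $y$,

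$$(\chi(y),\chi(y+(1,0)))\in H,\qquad(\chi(y),\chi(y+(0,1)))\in V.$$

We may assume that $H$ and $V$ are non-empty, since otherwise the input can be replaced by a fixed negative one with this property.

Put $N=2n$ and identify points of the torus with their binary codes. Take the least $K\ge1$ with $|T|\le2^K$, and regard $T$ as a subset of $\{0,1\}^K$. We forbid the quadruples $(x,y,e,f)$ that satisfy one of the following conditions:

1. $x=y$ and $e\ne f$;
2. $x=y+(1,0)$ and $(f,e)\notin H$;
3. $x=y+(0,1)$ and $(f,e)\notin V$;
4. $x=y=(i,0)$ for some $i<m$, and $e\ne c_i$.

These conditions are described by polynomially many patterns. There are at most $4|T|^2$ pairs $(e,f)$. The relation $x=y$ uses the identity on every bit, and its restriction to a single point uses identities with one-element domains.

Adding $1$ to a coordinate splits into $n+1$ cases, according to the number $k$ of trailing ones of that coordinate of $y$. The lowest $k$ bits use the partial function $1\mapsto0$. If $k<n$, the next bit uses $0\mapsto1$. All other bits use the identity.

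If $\chi$ is a tiling, then $g=h=\chi$ is a solution. Conversely, a solution has $g=h$ by Condition 1, and this function is a tiling by Conditions 2–4.

The relations $x=y$, $x=y+(1,0)$, and $x=y+(0,1)$ are pairwise disjoint. For the first, choose $e=f$, equal to $c_i$ when required. For the other two, choose $(f,e)$ in $H$ or $V$, respectively. All other pairs $(x,y)$ are unconstrained. Hence the instance is locally solvable. ∎

**Proof of Lemma 6.** The entries of a run of length $r$ lie on different layers, so they are distinct. There is an arc from each entry to the next. The only other arcs go from the last entry, with label $t$, to the $j$-th entry, with label $d_j$, for those $j\le r-2$ with $t(j,d_j)=1$.

Let $d_j$ and $d'_j$ be the labels of $\bar a$ and $\bar b$. The types therefore agree iff $t_\circ(j,d_j)=t_P(j,d'_j)$ for all $j\le r-2$. This is automatic on the layers $1$, $2$, and $r-2$.

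On layer $2i+2$ we have $d'_j=y_i$, so equality says that $\rho_i(y_i)$ is defined. Given this, equality on layer $2i+1$ says that $x_i=\rho_i(y_i)$. On the layers $2(N+k)+1$ and $2(N+k)+2$, it says that $e_k=e^P_k$ and $f_k=f^P_k$, respectively. ∎

**Proof of Lemma 7.** Let $(g,h)$ be a solution. We construct a separating pair.

The *break* of a tuple $\bar c$ of length $r$ is the least $k<r$ for which $c_k\Rightarrow c_{k+1}$ fails, if there is one. Runs have no break. A tuple with break $k$ is *full* if, for every odd $l>k$, the vertex $c_l$ is a twin of $c_k$ different from $c_{k+1},\dots,c_{l-1}$. The break and fullness depend only on the type of the tuple.

*Eloise's strategy in $A$.* While the tuple is a run, she extends it by a left transition. By $(\ast)$, it remains a left run. Once $x$ has been written, she writes $g(x)$ on her answer layers. Her other free choices are fixed arbitrarily.

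Suppose that $(a_1,\dots,a_j)$ is a run, with $j$ odd, and that Abelard's vertex $a_{j+1}$ is not a continuation. There are two cases.

- If $a_j\Rightarrow a_{j+1}$ fails, set $k=j$. The vertex $a_k$ is legal and on the odd layer $k$.
- Otherwise set $k=j+1$. The vertex $a_k$ is illegal and on the even layer $k$.

In both cases $a_k$ is heavy, so it has $r-k$ twins. In each later odd round $l$, Eloise selects a twin of $a_k$ different from $a_{k+1},\dots,a_{l-1}$. This is possible because $l-1-k<r-k$. The resulting tuple has break $k$ and is full.

Thus every tuple of $X_\sigma$ either has a break and is full, or is a left run carrying some $(x,g(x))$.

*Abelard's strategy in $B$.* While the tuple is a run, he extends it by a right transition, writing $h(y)$ on his answer layers. By $(\ast)$, it remains a right run.

Suppose that $(b_1,\dots,b_j)$ is a run, with $j\ge0$ even, and that Eloise's vertex $b_{j+1}$ is not a continuation. There are three cases.

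- If $j=0$, set $k=1$. Only the legal nodes of layer $1$ have weight $r$, so the cluster of $b_1$ has at most $r-1$ vertices.
- If $j>0$ and $b_j\Rightarrow b_{j+1}$ fails, set $k=j$. The vertex $b_k$ is legal and on the even layer $k$, hence light.
- Otherwise set $k=j+1$. The vertex $b_k$ is illegal and on the odd layer $k$, hence light. Here $k<r$, because illegal nodes on layer $r$ have no vertices.

In all cases $b_k$ has at most $r-k-1$ twins. In each later even round, Abelard selects a twin of $b_k$ not yet selected after round $k$ if there is one, and selects $b_k$ otherwise. The resulting tuple has break $k$.

Suppose it were full. Since $r$ is odd, each of Abelard's rounds after $k$ is followed by a round in which Eloise selects an unused twin. So an unused twin was available to him, and he selected one too. Then $b_{k+1},\dots,b_r$ are $r-k$ distinct twins of $b_k$, which is impossible.

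Thus every tuple of $Y_\tau$ either has a break and is not full, or is a right run carrying some $(y,h(y))$.

A type common to the two teams could only come from two runs. By Lemma 6, some $(x,y,g(x),h(y))$ would then match a pattern, contrary to the choice of $(g,h)$. Hence $(\sigma,\tau)$ is a separating pair, and Lemma 1 applies. ∎

**Proof of Lemma 8.** Let $u$ be the vertex prescribed in round $j$. It is $\sigma_j(\bar a)$ in $A$ if $Q_j=\exists$, and $\tau_j(\bar b)$ in $B$ otherwise. Every reply in the other digraph gives a consistent position, which by Lemma 2 is not $(r-j)$-safe. Lemma 4 therefore yields two facts:

- (i) $u$ is a continuation;
- (ii) the other run has no continuation with the same label and target as $u$.

Let $j$ be odd. Then $\bar b$ ends in $R$, and $\bar a$ ends in a left state $p$. If $u$ were in $B$, it would use a right transition $(R,d,q)$, by $(\ast)$. The crossing transition $(p,d,q)$ would then continue $\bar a$, against (ii). So $Q_j=\exists$.

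If $u$ used a crossing transition $(p,d,q)$, then $(R,d,q)$ would continue $\bar b$, again against (ii). So $u$ uses a left transition.

Let $j$ be even. Then $\bar a$ ends in $L$, and $\bar b$ ends in a right state $p$. If $u$ were in $A$, it would use a left transition $(L,d,q)$, and the crossing transition $(p,d,q)$ would continue $\bar b$. So $Q_j=\forall$.

If $u$ used a crossing transition $(p,d,q)$, then $(L,d,q)$ would continue $\bar a$. So $u$ uses a right transition. ∎

**Proof of Lemma 9.** By Lemma 1, there is a separating pair $(\sigma,\tau)$. For each $x\in\{0,1\}^N$ we build a diagonal position $(\bar a^x,\bar b^x)$ of length $r-1$. We start from the empty position, which is diagonal, and apply Lemma 8 in each round $j<r$.

- If $j$ is odd, $\sigma$ plays a left transition with some label $d$. We reply in $B$ with the right transition labelled $d$, which exists by $(\ast)$.
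- If $j$ is even, $\tau$ plays a right transition with some label $d$. We reply in $A$ with $(L,d,L_{x_i})$ if $j=2i\le2N$, and with $(L,d,L)$ otherwise.

The position remains diagonal. The only left transition from $L_{x_i}$ has label $x_i$, so both runs have label $x_i$ on layer $2i+1$. Define $g(x)$ and $h(x)$ by requiring that $\bar a^x$ carries $(x,g(x))$ and $\bar b^x$ carries $(x,h(x))$.

One more application of Lemma 8 shows that $Q_r=\exists$, so the prefix is alternating. It also shows that $\sigma$ extends $\bar a^x$ to a left run of length $r$. This run belongs to $X_\sigma$.

Now take any $x$ and $y$, and suppose that $(x,y,g(x),h(y))$ matches a pattern $P$. Extend $\bar b^y$ by the transition $(R,t_P,R)$. Since $Q_r=\exists$, the strategy $\tau$ imposes nothing on the last entry, so this right run belongs to $Y_\tau$. By Lemma 6, it has the same type as the extension of $\bar a^x$. This contradicts separation, so $(g,h)$ is a solution. ∎

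**Proof of Lemma 10.** The weights of $A$ and $B$ differ only on layer $1$, where all are at least $r-1$. By Lemma 3, with the identity automorphism, the empty position is $(r-1)$-safe. Hence $\mathrm{qr}(A,B)\ge r$.

We describe a winning strategy for Spoiler in $r$ rounds. He plays left transitions in $A$ in odd rounds, and right transitions in $B$ in even rounds. As long as Duplicator replies with continuations, the tuples are a left run and a right run, by $(\ast)$.

After round $2N+1$, Spoiler knows both $x$ and $y$. He chooses $e$ and $f$ such that $(x,y,e,f)$ matches no pattern, and writes them on the answer layers. If all replies are continuations, he wins by Lemma 6.

Otherwise, let $j$ be the first round in which the reply is not a continuation. If $j\ge2$ and the relation $\Rightarrow$ fails between the preceding vertex and the reply, the types already differ.

In the remaining cases, either $j=1$ or the reply is an illegal vertex of layer $j$. In particular, $j<r$. Whether $j$ is odd or even, the cluster of $a_j$ has $r-j+1$ vertices and that of $b_j$ has at most $r-j$. Spoiler wins by selecting the $r-j$ twins of $a_j$. ∎

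## Appendix D. Proofs of Section 5

The dependencies of Theorem 1 are as follows, where an arrow leads to a result whose proof uses those on its left.

$$1,6\to 7;\qquad 3\to4;\qquad 2,4\to8;\qquad 1,6,8\to9;\qquad 3,6\to10;\qquad 5,7,9,10\to\text{Theorem 1}.$$

**Proof of Theorem 1.** Membership in NEXPTIME was recalled in Section 2.1.

For hardness, apply Construction 2 to a locally solvable instance of pattern avoidance. This takes polynomial time and produces loop-free digraphs $A$ and $B$, with $\mathrm{qr}(A,B)=r$ by Lemma 10. By Lemmata 7 and 9, $\mathrm{qn}(A,B)\le r$ iff the instance has a solution. The former holds iff Spoiler wins the $r$-round multi-structural game on $(\{A\},\{B\})$. Lemma 5 completes the proof for digraphs.

For any other signature, interpret one symbol of arity at least two as the set of tuples $(u,u',\dots,u')$ such that $(u,u')$ is an arc. Leave the other symbols empty. Atoms in either signature translate uniformly into quantifier-free formulae in the other, so $\mathrm{qn}$ is unchanged. ∎

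**Proof of Corollary 1.** If WINMS were in NP, Theorem 1 would give NEXPTIME ⊆ NP. This contradicts the nondeterministic time hierarchy theorem (Cook, 1973).

Problem 1 is hard by Theorem 1, since $\mathrm{qr}\le\mathrm{qn}$. For membership, note that $\mathrm{qr}(A,B)\le\max(|A|,|B|)+1$. This value can be computed in polynomial space by evaluating the Ehrenfeucht–Fraïssé game. We then run the algorithm for WINMS with that number of rounds.

Problem 2 is hard by Lemmata 5, 7, and 9, using the alternating prefix. For membership, guess the exponentially large tables of $\sigma$ and $\tau$ and verify Item (c) of Lemma 1. ∎

**Proof of Corollary 2.** Suppose such a polynomial $p$ exists. To decide whether $\mathrm{qn}(A,B)\le r$, enumerate the sentences of length at most $p(|A|+|B|)$ with at most $r$ quantifiers, and evaluate each on $A$ and $B$. This takes polynomial space. Theorem 1 then gives NEXPTIME ⊆ PSPACE, and the reverse inclusion always holds. ∎
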